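\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tM}{\widetilde{M}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\bG}{\overline{G}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\ad}{\operatorname{ad}}

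\begin{document}

\title[Finite loop spaces and analytic semigroups]{Finite loop spaces and the rigidification of analytic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{finite loop space, weak unit, analytic semigroup, compact Lie group, Hilbert's fifth problem}

\subjclass[2020]{55P35, 55R35, 22A15, 22E15}

\begin{abstract}
We study strictly associative multiplications on finite-dimensional manifolds which have a unit only up to homotopy. We prove that a connected manifold with a real analytic multiplication of this kind is equivalent, as a loop space, to a compact Lie group. No compactness, cancellation or finiteness is assumed. In particular, no exotic finite loop space has a strictly associative analytic model in any finite dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In this paper we determine which connected loop spaces can be presented by a strictly associative, real analytic multiplication on a finite-dimensional manifold. They are exactly the compact connected Lie groups.

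A connected finite loop space is a simply connected space $B$ such that $\Omega B$ has finitely generated total homology. The basic example is the classifying space of a compact connected Lie group, and the other examples are called exotic. Hilton and Roitberg \cite{HR} found a $10$-dimensional $H$-space which is not homotopy equivalent to a Lie group, and Stasheff \cite{St} showed that it is a loop space. Rector \cite{Re} found uncountably many inequivalent loop structures on the $3$-sphere.

There are two ways to bring a finite loop space closer to a Lie group. One can make the algebra strict, since by Milnor \cite{Mi} the loop space is equivalent to a topological group. This group is infinite-dimensional. Alternatively, one can make the space a closed smooth manifold, by the theorem of Bauer, Kitchloo, Notbohm and Pedersen \cite{BKNP}. The multiplication is then associative only up to coherent homotopy.

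The problem we consider is whether the two can be combined: can an exotic finite loop space be realized by a strictly associative multiplication on a finite-dimensional manifold?

If strict units and inverses are required, the solution of Hilbert's fifth problem gives a negative answer. The answer is also negative on compact manifolds, by the theory of compact semigroups \cite{Wa}, \cite{HM}: such a semigroup $S$ has an idempotent $e$ for which $eSe$ is a compact group.

The remaining possibility is to thicken the space to an open manifold and to let the unit and the inverses exist only up to homotopy. We call a connected semigroup \emph{weakly unital} if its translations are homotopy equivalences. It need not contain any idempotent, and so it need not contain any group. In this form the problem is a homotopical counterpart of Hilbert's fifth problem for semigroups, which is surveyed in \cite{Ho}. To our knowledge it has not been answered, even for analytic multiplications.

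Two lines of earlier work come closest. Brown and Houston \cite{BH} and Hofmann and Weiss \cite{HW} showed that a \emph{cancellative} semigroup on a connected manifold is analytic and is locally modelled on a Lie group. This Lie group does not determine the homotopy type of the semigroup (see Example \ref{ex-moebius}). San Martin and Santana \cite{SS} showed that a Lie subsemigroup with nonempty interior of a noncompact \emph{semisimple} Lie group has the homotopy groups of a compact subgroup.

Our main result, Theorem \ref{the-main}, states that for every weakly unital analytic semigroup $S$ there is a compact connected Lie group $K$ and an equivalence of classifying spaces
\begin{equation*}
  BS\simeq BK\;.
\end{equation*}
No cancellation law and no ambient group are given. The homology of $S$ is not assumed to be finitely generated, and the conclusion identifies the loop structure as well as the homotopy type.

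This settles the problem for analytic multiplications (Corollary \ref{cor-loop}) and for continuous cancellative ones (Corollary \ref{cor-canc}). It characterizes Lie groups among finite loop spaces by a geometric condition, where the maximal torus theorem of Andersen and Grodal \cite{AG} does so by a homotopical one. We do not settle the problem for non-cancellative multiplications which are only continuous or smooth (see Remark \ref{rem-cont}).

The proof has three stages. We first choose $a,b\in S$ for which the map $x\mapsto axb$ has the least possible rank, and we replace $S$ by an equivalent semigroup $M$ built from $a$ and $b$. The minimality of the rank acts as an infinitesimal cancellation law. It produces a Lie group $G$ and a homomorphism
\begin{equation*}
  \rho:\tM\rightarrow G
\end{equation*}
on the universal cover. Next, the image of $\rho$ selects the identity component $P$ of a parabolic subgroup in the semisimple quotient of $G$, and a loop map
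\begin{equation*}
  \lambda:M\rightarrow P\;.
\end{equation*}
Finally, we show that $\lambda$ is an isomorphism on higher homotopy groups. To do so we multiply a sphere in $M$ by null-homotopic spheres until it lies in a single fibre of $\rho$, where one more translation collapses it to a point.

The sections are arranged as follows. Section \ref{sec-prelim} collects the facts about Lie groups that we use. In Section \ref{sec-wu} we introduce weakly unital semigroups and establish their elementary properties.

In Section \ref{sec-rho}, Theorem \ref{the-rho}, we construct $\rho$. In Section \ref{sec-lambda} we construct $\lambda$ and show in Proposition \ref{pro-loop} that it is a loop map.

In Section \ref{sec-homotopy} we compute the effect of $\lambda$ on homotopy groups (Theorem \ref{the-higher} and Proposition \ref{pro-pi1}). These results are combined in Section \ref{sec-rigid} to prove the main theorem.

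\section{Preliminaries}\label{sec-prelim}

This section fixes conventions and states the standard results of Lie theory needed later. They can be found in \cite{He}, \cite{HN}, \cite{Kn} and \cite{Sh}.

Manifolds are Hausdorff, second countable, finite-dimensional and without boundary. Analytic means real analytic. An analytic map on a connected manifold attains its maximal rank on a dense open set, and we call this number its \emph{generic rank}. We write $\Sph^n$ for the sphere, $\Disc^n$ for the disc and $\TT$ for the circle group.

\subsection{Connected Lie groups}\label{sbs-lie}
A connected Lie group deformation retracts onto a maximal compact subgroup. Hence its fundamental group is finitely generated, and so is each of its discrete central subgroups.

Let $G$ be a simply connected Lie group with Lie algebra $\fg$. Its radical $R$ is closed, simply connected and torsion free. The derived series
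\begin{equation*}
  R=R_0\supset R_1\supset\dots\supset R_l=1
\end{equation*}
consists of closed connected normal subgroups of $G$, and each $R_j/R_{j+1}$ is a vector group. We denote by $\bG$ the quotient of $G/R$ by its centre. It is a connected semisimple group with trivial centre, and $G/R\rightarrow\bG$ is a covering.

We use Cartan's integration theorem in the following form. Let $Y$ be a simply connected manifold and let $\theta$ be a $\fg$-valued $1$-form on $Y$ with
\begin{equation}\label{eq-mc}
  d\theta(\xi,\eta)=[\theta(\xi),\theta(\eta)]\;.
\end{equation}
Then there is a smooth map $Y\rightarrow G$ which pulls back the right invariant form $dg\,g^{-1}$ to $\theta$. It is unique up to right multiplication by a constant. We call it a \emph{primitive} of $\theta$.

\subsection{Semisimple groups}\label{sbs-ss}
Let $\bG$ be a connected semisimple Lie group with trivial centre. We allow $\bG$ to be compact or trivial. An element $H$ of its Lie algebra is \emph{hyperbolic} if $\ad H$ is diagonalizable over $\RR$. This includes $H=0$.

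For such an $H$, let $U^+$ (resp.\ $U^-$) be the connected subgroup whose Lie algebra is the sum of the positive (resp.\ negative) eigenspaces of $\ad H$. Let $Z(H)$ be the centralizer of $H$, let $L$ be its identity component, and put $P=LU^+$ and $t=\exp H$.

\begin{itemize}
\item[a)] The group $Z(H)$ normalizes $U^{\pm}$, and multiplication
\begin{equation*}
  U^-\times Z(H)\times U^+\rightarrow\bG
\end{equation*}
is an open embedding. The subgroup $P$ is closed, $\bG/P$ is compact, and $L\subset P$ is a homotopy equivalence.

\item[b)] As $n\rightarrow\infty$ we have $t^nvt^{-n}\rightarrow 1$ for $v\in U^-$ and $t^{-n}ut^n\rightarrow 1$ for $u\in U^+$, uniformly on compact sets.

\item[c)] The element $H$ lies in a Cartan subspace $\fa$. The centralizer $Z(\fa)$ is the direct product of a compact group and $\exp\fa$. The Weyl group $W=N(\fa)/Z(\fa)$ is finite, of order independent of $\fa$. Each element of the stabilizer $W_H$ has a representative in $L$.

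\item[d)] By the Bruhat decomposition, $\bG=(LU^-)\,N(\fa)\,(LU^+)$.
\end{itemize}

Finally, semisimple elements are dense in $\bG$. Each of them has the form $k\exp H$, where $H$ is hyperbolic and $k$ commutes with $\exp H$ and lies in a compact subgroup.

\section{Weakly unital semigroups}\label{sec-wu}

In this section we define the structures studied in the paper and relate them to loop spaces. We also give two constructions on them, the passage to a variant and the passage to the universal cover. Both are used in Section \ref{sec-rho}.

For a topological semigroup $S$ we denote by $S_+$ the result of adjoining an isolated unit. We denote by $BS$ the realization of the semi-simplicial space $[n]\mapsto S^n$.

\begin{definition}\label{def-wu}
A topological semigroup is \emph{weakly unital} if it is nonempty and path connected, and all its left and right translations are homotopy equivalences. An \emph{analytic semigroup} is an analytic manifold with an associative analytic multiplication.
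\end{definition}

Every path connected topological monoid is weakly unital.

\begin{example}\label{ex-moebius}
The M\"obius transformations which send the closed unit disc into its interior form an open subsemigroup $S$ of $PSL_2(\mathbb{C})$. It has no idempotents. It is a $PSL_2(\RR)$-bundle over the contractible space of round discs inside the unit disc, so it has the homotopy type of a circle. The maps $z\mapsto sz$ with $0<s\leq 1$ show that it is weakly unital. The ambient group, on the other hand, has the homotopy type of $SO(3)$.
\end{example}

\begin{lemma}\label{lem-wu}
Let $S$ be weakly unital.
\begin{itemize}
\item[a)] All translations of $S$ are homotopic to the identity.
\item[b)] The group $\pi_1S$ is abelian and acts trivially on each $\pi_nS$. The multiplication of $S$ induces addition on homotopy groups.
\item[c)] The space $BS$ is simply connected and $S$ is weakly equivalent to $\Omega BS$. The resulting isomorphisms $\pi_{n+1}BS\cong\pi_nS$ are natural for homomorphisms of weakly unital semigroups.
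\end{itemize}
\end{lemma}
\begin{proof}
a) A path from $a$ to $aa$ shows that left translation by $a$ is homotopic to its own square. Since it is a homotopy equivalence, it is homotopic to the identity. The same holds on the right.

b) In $S\times S$, loops in one factor act trivially on the homotopy groups of the other. By a), the multiplication restricted to either factor is homotopic to the identity. Both claims follow.

c) For a left $S$-space $Y$, let $Y_{hS}$ be the realization of $[n]\mapsto S^n\times Y$. Since $S$ acts on itself by homotopy equivalences,
\begin{equation*}
  S\rightarrow S_{hS}\rightarrow BS
\end{equation*}
is a homotopy fibre sequence, by Segal's theorem \cite{Se} in its semi-simplicial form \cite{ERW}. Right translation by an element of $S$ induces a weak self-equivalence of $S_{hS}$. This map factors through $(S_+)_{hS}$, which is the cone on $S_{hS}$. Hence $S_{hS}$ is weakly contractible.
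\end{proof}

By part b), we may identify $\pi_nS$ with the set of free homotopy classes of maps $\Sph^n\rightarrow S$.

\begin{definition}\label{def-variant}
For $a,b\in S$, the \emph{variant} $S_{a,b}$ is the space $S$ with the product $(x,y)\mapsto xbay$.
\end{definition}

\begin{remark}\label{rem-variant}
The map $x\mapsto axb$ is a homomorphism $S_{a,b}\rightarrow S$. If $S$ is weakly unital then so is $S_{a,b}$, and this homomorphism is a homotopy equivalence. It therefore induces a weak equivalence $BS_{a,b}\rightarrow BS$.
\end{remark}

\begin{lemma}\label{lem-cover}
Let $M$ be a weakly unital analytic semigroup with universal cover $p:\tM\rightarrow M$. Then $\tM$ is an analytic semigroup in such a way that $p$ is a homomorphism and
\begin{equation}\label{eq-deck}
  \alpha(xy)=(\alpha x)y=x(\alpha y)
\end{equation}
for every deck transformation $\alpha$.
\end{lemma}
\begin{proof}
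Choose any lift of the multiplication. It satisfies \eqref{eq-deck} by Lemma \ref{lem-wu} b). The two triple products lift the same map, so $(xy)z=\delta(x(yz))$ for a fixed deck transformation $\delta$. Rebracketing $((xy)z)w$ to $x(y(zw))$ along the two sides of the pentagon gives $\delta^2=\delta^3$. Thus $\delta=1$.
\end{proof}

\section{The homomorphism $\rho$}\label{sec-rho}

In this section we associate a Lie group to a weakly unital analytic semigroup $S$. The result is Theorem \ref{the-rho}. For cancellative semigroups a homomorphism of this kind is known from \cite{BH} and \cite{HW}. In general translations can lose information, and the main point is Lemma \ref{lem-kernel}: in a variant of minimal rank, they all lose the same information.

\begin{notation}\label{not-M}
Let $r$ be the least generic rank of the maps $x\mapsto axb$ with $a,b\in S$. Fix $a,b$ for which it is attained, and put
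\begin{equation*}
  M=S_{a,b}\;,\qquad \varphi:M\rightarrow S\;,\quad \varphi(x)=axb\;.
\end{equation*}
From now on, products in $M$ are written by juxtaposition and products in $S$ with a dot. We use the same notation for translates of tangent vectors. Thus for $\xi\in T_xM$ and $u,v\in M_+$ we have $u\xi v\in T_{uxv}M$ and
\begin{equation*}
  d\varphi(u\xi v)=\varphi(u)\cdot d\varphi(\xi)\cdot\varphi(v)\;.
\end{equation*}
We write $Q_x=d\varphi(T_xM)$. This space has dimension at most $r$.
\end{notation}

For all $u,v\in M_+$, the map $x\mapsto\varphi(uxv)$ has generic rank exactly $r$. Indeed, it factors through $\varphi$, and it is a two-sided translation of $S$.

\begin{lemma}\label{lem-kernel}
Let $\xi\in T_xM$. If $d\varphi(u\xi v)=0$ for some $u,v\in M_+$, then $d\varphi(z\xi)=0$ and $d\varphi(\xi z)=0$ for all $z\in M$.
\end{lemma}
\begin{proof}
We first prove that, for $\eta\in T_yM$ and $u\in M_+$,
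\begin{equation}\label{eq-left}
  d\varphi(u\eta)=0\quad\Longrightarrow\quad d\varphi(\eta w)=0\ \text{ for all }w\in M\;.
\end{equation}
Let $w$ belong to the dense set where $w\mapsto\varphi(uyw)$ has rank $r$. Then $\varphi(u)\cdot Q_{yw}$ has dimension at least $r$, so left translation by $\varphi(u)$ is injective on $Q_{yw}$. Since
\begin{equation*}
  \varphi(u)\cdot d\varphi(\eta w)=d\varphi(u\eta)\cdot\varphi(w)=0\;,
\end{equation*}
we obtain $d\varphi(\eta w)=0$. By continuity this holds for all $w$. Symmetrically, for $v\in M_+$,
\begin{equation}\label{eq-right}
  d\varphi(\eta v)=0\quad\Longrightarrow\quad d\varphi(z\eta)=0\ \text{ for all }z\in M\;.
\end{equation}
Now \eqref{eq-left} with $\eta=\xi v$ gives $d\varphi(\xi vw)=0$. Then \eqref{eq-right} gives $d\varphi(z\xi)=0$ for all $z$, and \eqref{eq-left} with $\eta=\xi$ gives the remaining claim.
\end{proof}

\begin{definition}\label{def-N}
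Let $N_x\subset T_xM$ be the subspace of those $\xi$ with $d\varphi(z\xi)=0$ for all $z\in M$. Let $I\subset M$ be the set of points $x$ at which $N_x$ has codimension $r$.
\end{definition}

\begin{lemma}\label{lem-I}\
\begin{itemize}
\item[a)] For $u,v\in M_+$ we have $\xi\in N_x$ if and only if $u\xi v\in N_{uxv}$.
\item[b)] The set $I$ is a dense open two-sided ideal of $M$.
\item[c)] If $x\in I$, then $N_x=\ker d\varphi_x$, and translation $Q_x\rightarrow Q_{uxv}$ is an isomorphism for all $u,v\in M_+$.
\end{itemize}
\end{lemma}
\begin{proof}
Part a) is immediate from Lemma \ref{lem-kernel}. By the same lemma, for any one $z\in M$ the space $N_x$ is the kernel of the differential of $x\mapsto\varphi(zx)$. Thus $N_x$ has codimension at most $r$, with equality on a dense open set. By a), translations induce injections $T_xM/N_x\rightarrow T_{uxv}M/N_{uxv}$, so $I$ is an ideal. This proves b).

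We always have $\ker d\varphi_x\subset N_x$, and $\ker d\varphi_x$ has codimension at most $r$. So the two spaces coincide when $x\in I$. The rest of c) follows from a) and b).
\end{proof}

Fix $e\in I$ and put $\fg=Q_e$. By Lemma \ref{lem-I} c), for each $\xi\in T_xM$ there is a unique $\theta(\xi)\in\fg$ with
\begin{equation}\label{eq-theta}
  \theta(\xi)\cdot\varphi(x)=\varphi(e)\cdot d\varphi(\xi)\qquad\text{in }Q_{ex}\;.
\end{equation}
This defines a smooth $\fg$-valued $1$-form $\theta$ on all of $M$. Its kernel at $x$ is $N_x$, so it is surjective at the points of $I$. Multiplying \eqref{eq-theta} by $\varphi(y)$ on the right shows that $\theta$ is right invariant:
\begin{equation}\label{eq-inv}
  \theta(\xi y)=\theta(\xi)\qquad\text{for all }y\in M\;.
\end{equation}

\begin{proposition}\label{pro-mc}
There is a Lie bracket on $\fg$ for which $\theta$ satisfies \eqref{eq-mc}.
\end{proposition}
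\begin{proof}
On $I$ the map $\varphi$ has constant rank $r$. Locally it is therefore a submersion $q$ onto an open set of $\RR^r$ followed by an embedding. By \eqref{eq-theta}, $\theta(\xi)$ depends only on the tangent vector $d\varphi(\xi)$ of $S$. Hence $\theta$ is locally the pullback along $q$ of a $\fg$-valued coframe. It follows that there is a unique smooth function $C:I\rightarrow\operatorname{Hom}(\bigwedge^2\fg,\fg)$ with
\begin{equation*}
  d\theta(\xi,\eta)=C_x(\theta(\xi),\theta(\eta))\qquad\text{for }\xi,\eta\in T_xM\;,
\end{equation*}
and that $dC$ vanishes on each $N_x$. By \eqref{eq-inv}, $C_{xy}=C_x$ for $x\in I$ and $y\in M$.

Let $x\in I$. As $C_{xy}$ does not depend on $y$, the differential of $C$ at $xe$ vanishes on $xT_eM$. It also vanishes on $N_{xe}$, and by Lemma \ref{lem-I} these two subspaces span $T_{xe}M$. So the function $x\mapsto C_{xe}$, which is defined and smooth on the connected manifold $M$, has zero differential on the dense set $I$. It is therefore constant. Since $C_x=C_{xe}$ on $I$, the function $C$ is constant.

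Take its value as the bracket. Then \eqref{eq-mc} holds on $I$, and on $M$ by continuity. The Jacobi identity follows from $d(d\theta)=0$ at a point of $I$.
\end{proof}

\begin{theorem}\label{the-rho}
Let $G$ be the simply connected Lie group with Lie algebra $\fg$. Let $\tM$ be as in Lemma \ref{lem-cover}, and put $\tI=p^{-1}(I)$ and $\Lambda=\pi_1M$. There is a smooth homomorphism $\rho:\tM\rightarrow G$ such that
\begin{itemize}
\item[a)] $\rho$ is a submersion on the dense open ideal $\tI$.
\item[b)] If $\rho$ is constant on a connected set $Z\subset\tI$, then $uZv$ is a single point for all $u,v\in\tM$.
\item[c)] There is a homomorphism $\chi$ from $\Lambda$ to the centre of $G$ with $\rho(\alpha x)=\chi(\alpha)\rho(x)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $F:\tM\rightarrow G$ be a primitive of $p^*\theta$. By \eqref{eq-inv}, $x\mapsto F(xy)$ is another one, so
\begin{equation*}
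  F(xy)=F(x)\rho(y)
\end{equation*}
for a unique $\rho(y)\in G$. The map $\rho$ is smooth, and associativity shows that it is a homomorphism. For $\eta\in T_y\tM$ we have $d\rho(\eta)=0$ if and only if $p^*\theta(x\eta)=0$. By Lemma \ref{lem-I} a), this means that $dp(\eta)\in N_{p(y)}$. Since $\dim G=r$, this proves a).

The fibres of $\rho$ in $\tI$ are submanifolds. By Lemma \ref{lem-I} c), the map $\varphi p$ is locally constant on them, so it is constant on $Z$. By the definition of the product of $M$,
\begin{equation*}
  p(uzv)=p(u)\cdot b\cdot\varphi p(z)\cdot a\cdot p(v)\;.
\end{equation*}
Thus the connected set $uZv$ lies in a fibre of $p$, which proves b).

By \eqref{eq-deck}, $\rho(x)^{-1}\rho(\alpha x)=\rho(\alpha y)\rho(y)^{-1}$ for all $x$ and $y$. Both sides are therefore equal to a constant $\chi(\alpha)$, and $\chi$ is a homomorphism. Taking $x=y$ shows that $\chi(\alpha)$ commutes with the image of $\rho$. This image has interior points and so generates $G$, which proves c).
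\end{proof}

\section{The map $\lambda$}\label{sec-lambda}

This section uses $\rho$ to construct a loop map from $M$ to a connected Lie group. By Theorem \ref{the-rho} c), $\rho$ induces a homomorphism
\begin{equation*}
  \brho:M\rightarrow\bG\;,
\end{equation*}
and we use the same symbol for its composite with $p$. The set $\Sigma=\brho(I)$ is a nonempty open subsemigroup of $\bG$.

The next proposition belongs to the theory of the flag type of a semigroup, due to San Martin and Tonelli \cite{ST}; see also \cite{SS}. We give a direct proof of the form that we need.

\begin{proposition}\label{pro-flag}
Let $\Sigma$ be a nonempty open subsemigroup of $\bG$. There is a hyperbolic element $H$ such that $\exp H\in\Sigma$ and $\Sigma\subset U^-Z(H)U^+$.
\end{proposition}
\begin{proof}
We start with an observation. Suppose that $g=k\exp H\in\Sigma$, where $k$ commutes with $\exp H$ and lies in a compact subgroup. For some $n\geq 1$ the element $k^{-n}$ is so close to $1$ that $k^{-n}g\in\Sigma$. Then
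\begin{equation}\label{eq-elliptic}
  \exp(nH)=(k^{-n}g)\,g^{n-1}\in\Sigma\;.
\end{equation}
Since $\Sigma$ contains a semisimple element, there is a hyperbolic $H$ with $t=\exp H\in\Sigma$. Choose such an $H$, and a Cartan subspace $\fa$ containing it, so that the order of $W_H$ is as large as possible. Put
\begin{equation*}
  \Gamma=\{g\in\bG\;:\;t^ngt^n\in\Sigma\text{ for all large }n\}\;.
\end{equation*}
This set contains $\Sigma$ and $1$. We claim that
\begin{equation}\label{eq-gamma}
  (LU^-)\,\Gamma\,(LU^+)=\Gamma\;.
\end{equation}
Let $O$ be a neighbourhood of $1$ with $tO\cup Ot\subset\Sigma$. If $v\in U^-$ or $v\in L\cap O$, then $t^nvt^{-n}\in O$ for large $n$. So for $g\in\Gamma$ and large $n$,
\begin{equation*}
  t^{n+1}vg\,t^{n+1}=(t\,t^nvt^{-n})(t^ngt^n)\,t\in\Sigma\;.
\end{equation*}
Each element of $L$ is a product of elements of $L\cap O$, so $\Gamma$ is stable under $LU^-$ on the left. The argument on the right is the same.

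The image $W'$ of $\Sigma\cap N(\fa)$ in $W$ is a nonempty subsemigroup of a finite group, hence a subgroup. It is also the image of $\Gamma\cap N(\fa)$. Since $L\subset\Gamma$, it contains $W_H$. We now show that $W'=W_H$.

For each $w\in W'$ choose a representative $y_w\in\Sigma\cap N(\fa)$, and let $H'=\sum_{w\in W'}wH$. Taking the factors in a fixed order, we have
\begin{equation*}
  \prod_{w\in W'}y_w\,t^n\,y_{w^{-1}}=\exp(nH')\,z\;,\qquad z=\prod_{w\in W'}y_wy_{w^{-1}}\in Z(\fa)\;.
\end{equation*}
Write $z=k\exp X$, with $X\in\fa$ and $k$ in the compact factor of $Z(\fa)$. For large $n$ we have $t^n\exp(-X)=(t\exp(-X/n))^n\in\Sigma$. Using this element in place of $t^n$ in the factor $w=1$, we find that $k\exp(nH')\in\Sigma$. By \eqref{eq-elliptic}, some positive multiple of $H'$ has its exponential in $\Sigma$. As $W_{H'}\supset W'\supset W_H$, the choice of $H$ forces $W'=W_H$.

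Finally, let $g\in\Sigma$ and write $g=vyu$ with $v\in LU^-$, $y\in N(\fa)$ and $u\in LU^+$. By \eqref{eq-gamma}, $y\in\Gamma$. Hence $y$ represents an element of $W_H$, so that $y\in Z(H)$ and $g\in U^-Z(H)U^+$.
\end{proof}

We fix such an $H$ for $\Sigma=\brho(I)$ and use the notation of Section \ref{sbs-ss}. Since $I$ is an ideal, $t\brho(M)\subset\Sigma$, and so $\brho(M)\subset U^-Z(H)U^+$. The set $\brho(M)$ is connected and contains $t$. Therefore
\begin{equation}\label{eq-cell}
  \brho(M)\subset U^-P\;.
\end{equation}

\begin{definition}\label{def-lambda}
The continuous map $\lambda:M\rightarrow P$ is defined by the condition $\brho(x)\in U^-\lambda(x)$.
\end{definition}

In general $\lambda$ is not a homomorphism, but it is equivalent to a zigzag of homomorphisms.

\begin{proposition}\label{pro-loop}
There is a map $\beta:BM\rightarrow BP$ in the homotopy category which induces $\lambda_*:\pi_nM\rightarrow\pi_nP$ on $\pi_{n+1}$, for all $n\geq 1$.
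\end{proposition}
\begin{proof}
Let $o$ be the base point of the compact manifold $\bG/P$. The orbit $U^-o$ is an open cell, and the powers of $t$ contract its compact subsets to $o$. Let $O$ be a symmetric neighbourhood of $1$ with $tO\cup Ot\subset\Sigma$, and put
\begin{equation*}
  Y=\{y\in\bG/P\;:\;Oy\subset U^-o\}\;.
\end{equation*}
The closure $\overline Y$ is compact and lies in $OY\subset U^-o$. For every $x\in M$ we have $Ot\brho(x)tO\subset U^-P$ by \eqref{eq-cell}, so $t\brho(x)t$ maps $Oo$ into $Y$.

Choose a closed ball $D\subset Oo\cap U^-o$ with $o$ in its interior, and choose $n$ with $t^n\overline Y\subset D$. Then for every $x\in M$ the element $t^{n+1}\brho(x)t$ maps $D$ into itself.

Let $E\cong D\times P$ be the preimage of $D$ in $\bG$. Let $\clE$ be the topological monoid of self-maps of $E$ which commute with the right action of $P$. As a space, $\clE$ is the space of maps $D\rightarrow E$. Hence evaluation at $1$, followed by the projection $E\rightarrow P$, is a homotopy equivalence $\varepsilon:\clE\rightarrow P$.

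Choose $s\in M$ with $\brho(s)=t$, and let $M'$ be the variant $M_{s^{n+1},s}$. We have homomorphisms of weakly unital semigroups
\begin{equation*}
  M\xleftarrow{\ i\ }M'\xrightarrow{\ j\ }\clE\xleftarrow{\ k\ }P\;.
\end{equation*}
Here $i(x)=s^{n+1}xs$, the map $j(x)$ is left multiplication by $\brho(i(x))$, and $k(g)$ sends $vh$ to $gh$ for $v\in U^-$ and $h\in P$. The map $i$ is a homotopy equivalence, $\varepsilon k$ is the identity, and $\varepsilon j=\lambda i$. Passing to classifying spaces and using Lemma \ref{lem-wu} c) gives $\beta$.
\end{proof}

\section{The homotopy groups of $M$}\label{sec-homotopy}

We now compute the homomorphisms $\lambda_*$. The tool is a class of null-homotopic maps into $\tM$, which we call controls. Lemmas \ref{lem-ss} and \ref{lem-rad} show that multiplying by controls can make a family constant, first in $\bG$ and then in $G$.

Choose $t_0\in\tI$ with $\brho(t_0)=t$, and put $\tau=\rho(t_0)$. By Theorem \ref{the-rho} a) there are a contractible open neighbourhood $V$ of $1$ in $G$ and a continuous map $\sigma:V\rightarrow\tI$ with
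\begin{equation*}
  \sigma(1)=t_0\;,\qquad\rho(\sigma(v))=\tau v\;.
\end{equation*}
In this section $X$ is a compact connected space with base point $x_0$. Maps into semigroups are multiplied pointwise, and a map into a group is \emph{based} if it sends $x_0$ to $1$.

\begin{definition}\label{def-control}
A \emph{control} on $X$ is a map
\begin{equation*}
  c=\sigma(v_1)\cdots\sigma(v_n):X\rightarrow\tI\;,
\end{equation*}
where $n\geq 1$ and the $v_i:X\rightarrow V$ are based continuous maps. It is \emph{radical} if each $v_i$ is a null-homotopic map into $V\cap R$.
\end{definition}

A control is null-homotopic and takes the value $t_0^n$ at $x_0$. Products of controls are controls, and products of radical controls are radical. If $c$ is radical, then $\brho(c)$ is the constant $t^n$.

\begin{lemma}\label{lem-ss}\
\begin{itemize}
\item[a)] For every based null-homotopic map $h:X\rightarrow L$ there is a control $c$ with $\brho(c)=t^kh$, where $c(x_0)=t_0^k$.
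\item[b)] Let $f:X\rightarrow M$ satisfy $f(x_0)=p(t_0)$, and suppose that $\lambda f$ is null-homotopic. Then there are controls $c,c'$ such that $\brho(c)\,\brho(f)\,\brho(c')$ is constant.
\end{itemize}
\end{lemma}
\begin{proof}
The map $G\rightarrow\bG$ has a continuous section on a neighbourhood $O$ of $1$ which preserves $1$ and takes values in $V$. So for each based map $h:X\rightarrow O$ there is a control with one factor whose image under $\brho$ is $th$.

a) Let $h_s$ be a homotopy from the constant $1$ to $h$. Replacing it by $h_s\,h_s(x_0)^{-1}$, we may assume that it is based. A fine subdivision of the interval writes $h$ as a product $h^{(1)}\cdots h^{(k)}$ of based maps into $L\cap O$. Since $t$ is central in $L$, we have $(th^{(1)})\cdots(th^{(k)})=t^kh$.

b) By \eqref{eq-cell} we can write $\brho(f)=v\,t\,h\,u$, where $v,h,u$ are based maps into $U^-,L,U^+$. By hypothesis $h$ is null-homotopic. For large $n$ the maps
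\begin{equation*}
  v'=t^nv^{-1}t^{-n}\;,\qquad u'=t^{-n-1}u^{-1}t^{n+1}
\end{equation*}
take values in $O$. Hence
\begin{equation*}
  (tv')\,t^n=t^{n+1}v^{-1}\qquad\text{and}\qquad t^n(tu')=u^{-1}t^{n+1}
\end{equation*}
are images of controls. Multiplying $\brho(f)$ by the first on the left and by the second on the right gives $t^{2n+3}h$. We conclude by applying a) to $h^{-1}$.
\end{proof}

The proof of the next lemma uses the convexity argument familiar from linear systems with bounded controls. Since we may multiply on both sides, no condition on eigenvalues is needed.

\begin{lemma}\label{lem-rad}
Let $m\geq 1$, and let $g:X\rightarrow\tau^mR$ be continuous with $g(x_0)=\tau^m$. Then there are radical controls $c,c'$ such that $\rho(c)\,g\,\rho(c')$ is constant.
\end{lemma}
\begin{proof}
Suppose that $g=\tau^mh$ with $h$ a based map into $R_j$. By induction along the derived series, it is enough to find radical controls for which $\rho(c)\,g\,\rho(c')$ has the same form, with $R_{j+1}$ in place of $R_j$ and a larger $m$.

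Let $E$ be the vector group $R_j/R_{j+1}$ and let $A$ be the linear automorphism of $E$ induced by $y\mapsto\tau y\tau^{-1}$. Choose a closed ball $D\subset E$ centred at $0$ which has a continuous lift to $V\cap R_j$ sending $0$ to $1$. Put
\begin{equation*}
  J_n=\{-m-n+1,\dots,-m\}\cup\{1,\dots,n\}\;.
\end{equation*}
Suppose that based maps $v_i:X\rightarrow D$ are given for $i\in J_n$. Form $c$ from the lifts of those with $i<0$ and $c'$ from the lifts of those with $i>0$, in increasing order of $i$. These controls are radical. Moving the powers of $\tau$ to the two ends gives
\begin{equation*}
  \rho(c)\,g\,\rho(c')=\tau^{n+m}\,h'\,\tau^n\;,
\end{equation*}
where $h'$ is a based map into $R_j$ and
\begin{equation}\label{eq-linear}
  h'\equiv h+\sum_{i\in J_n}A^iv_i\qquad\text{in }E\;.
\end{equation}
It remains to choose $n$ and the $v_i$ so that \eqref{eq-linear} vanishes.

The sets $D_n=\sum_{i\in J_n}A^iD$ are convex, symmetric and increasing. We claim that their union is $E$. Otherwise some nonzero linear form $\ell$ is bounded on the union, and then $\sum_{i\in\ZZ}\|\ell A^i\|<\infty$. Thus $\ell A^i\rightarrow 0$ both as $i\rightarrow+\infty$ and as $i\rightarrow-\infty$. This is impossible, because the stable and unstable subspaces of the transpose of $A$ meet only in $0$.

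Since $X$ is compact, there is a basis $e_1,\dots,e_d$ of $E$ such that
\begin{equation*}
  -h(x)\equiv\sum_ka_k(x)e_k\qquad\text{with}\qquad\sum_k|a_k(x)|\leq 1
\end{equation*}
for all $x\in X$. Choose $n$ so that $D_n$ contains this basis, and write $e_k=\sum_{i\in J_n}A^iw_{ki}$ with $w_{ki}\in D$. The maps $v_i=\sum_ka_kw_{ki}$ are based, take values in $D$, and make \eqref{eq-linear} vanish.
\end{proof}

\begin{theorem}\label{the-higher}
For each $n\geq 2$, the map $\lambda_*:\pi_nM\rightarrow\pi_nP$ is an isomorphism.
\end{theorem}
\begin{proof}
We first prove injectivity. Represent an element of the kernel by $f:\Sph^n\rightarrow\tM$ with $f(x_0)=t_0$. By Lemma \ref{lem-ss} b) there are controls $c,c'$ such that $f_1=cfc'$ has constant image in $\bG$. Since $G/R\rightarrow\bG$ is a covering, $f_1$ also has constant image in $G/R$. As $f_1(x_0)=t_0^m$ for some $m$, the map $\rho(f_1)$ takes values in $\tau^mR$.

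By Lemma \ref{lem-rad} there are controls $c_1,c_1'$ such that $f_2=c_1f_1c_1'$ maps $\Sph^n$ into a single fibre of $\rho$ in $\tI$. By Theorem \ref{the-rho} b), $t_0f_2t_0$ is constant. Controls are null-homotopic and the translations of $M$ are homotopic to the identity, so $p(t_0f_2t_0)$ is homotopic to $pf$. Hence $pf$ is null-homotopic.

For surjectivity, represent an element of $\pi_nP\cong\pi_nL$ by a map $h:\Disc^n\rightarrow L$ which is equal to $1$ on $\Sph^{n-1}$. Take $x_0\in\Sph^{n-1}$. Since $\Disc^n$ is contractible, Lemma \ref{lem-ss} a) gives a control $c_0$ on $\Disc^n$ with $\brho(c_0)=t^kh$. The sphere $\Sph^{n-1}$ is connected, so $\rho(c_0)$ maps it into $\tau^kR$ as above.

By Lemma \ref{lem-rad} there are radical controls $c,c'$ on $\Sph^{n-1}$ such that $\rho(cc_0c')$ is constant there. By Definition \ref{def-control} they extend to radical controls on $\Disc^n$. By Theorem \ref{the-rho} b), the map
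\begin{equation*}
  f=t_0\,c\,c_0\,c'\,t_0:\Disc^n\rightarrow\tM
\end{equation*}
is constant on $\Sph^{n-1}$, so $pf$ defines an element of $\pi_nM$. We have $\brho(f)=t^Nh$ for some $N$. Thus $\lambda pf=t^Nh$, which represents the same class as $h$.
\end{proof}

The fundamental group requires a further use of analyticity.

\begin{proposition}\label{pro-pi1}
The kernel $\Lambda_0$ of $\lambda_*:\Lambda\rightarrow\pi_1P$ is finitely generated and torsion free. In particular, $\Lambda$ is finitely generated.
\end{proposition}
\begin{proof}
We show that $\chi$ maps $\Lambda_0$ isomorphically onto a discrete subgroup of $R$. This subgroup is central in $G$, so the result then follows from Section \ref{sbs-lie}.

Let $\alpha\in\Lambda_0$ and let $f:[0,1]\rightarrow\tM$ be a path from $t_0$ to $\alpha t_0$. Apply Lemma \ref{lem-ss} b) to the loop $pf$, and regard the resulting controls $c,c'$ as closed paths. By \eqref{eq-deck}, $f_1=cfc'$ is a path from $t_0^m$ to $\alpha t_0^m$ for some $m$. It has constant image in $\bG$, so $\rho(f_1)$ lies in $\tau^mR$. Evaluating at the end point shows that $z=\chi(\alpha)$ belongs to $R$.

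Define $\kappa:V\rightarrow\tM$ by $\kappa(v)=t_0^2\,\sigma(v)\,t_0^2$. Choose a symmetric path connected neighbourhood $V_0\subset V\cap R$ of $1$ in $R$ so small that $p$ is injective on $\kappa(V_0)$. This choice does not depend on $\alpha$. It remains to prove that if $z\in V_0$ then $\alpha=1$.

Let $\gamma$ be a path in $V_0$ from $1$ to $z^{-1}$ and put $f_2=f_1\,\sigma(\gamma)$. Since $z$ is central, $\rho(f_2)$ is a loop in $\tau^{m+1}R$ at $\tau^{m+1}$. By Lemma \ref{lem-rad} applied to this loop, a product $c_1f_2c_1'$ with closed controls lies in one fibre of $\rho$ in $\tI$. The end points of this path have the form $u_0\,y\,v_0$ and $u_0\,y'v_0$, where $u_0$ and $v_0$ are powers of $t_0$ and
\begin{equation*}
  y=t_0\;,\qquad y'=\alpha\,\sigma(z^{-1})\;,\qquad\rho(y)=\rho(y')=\tau\;.
\end{equation*}

For all $u,v\in\tM$, the points $uyv$ and $uy'v$ lie in the same fibre of $\rho$ in $\tI$. If $(u,v)$ is close to $(u_0,v_0)$, they lie in the same component of it. To see this, cover the path above by a finite chain of charts in which $\rho$ is a projection with connected slices. Over all nearby points of $G$, the slices still form a chain.

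By Theorem \ref{the-rho} b), the identity
\begin{equation*}
  t_0\,u\,y\,v\,t_0=t_0\,u\,y'v\,t_0
\end{equation*}
therefore holds on a nonempty open set of pairs $(u,v)$. Both sides are analytic on the connected manifold $\tM\times\tM$, so it holds everywhere. Taking $u=v=t_0$ gives $\kappa(1)=\alpha\,\kappa(z^{-1})$. By the choice of $V_0$ we have $\kappa(1)=\kappa(z^{-1})$, and hence $\alpha=1$.
\end{proof}

\section{Rigidifying weakly unital analytic semigroups}\label{sec-rigid}

We can now replace a weakly unital analytic semigroup by an equivalent compact group. The loop map of Section \ref{sec-lambda} already accounts for the higher homotopy groups. Proposition \ref{pro-pi1} allows us to correct the fundamental group by means of a torus and a covering.

\begin{theorem}\label{the-main}
Let $S$ be a weakly unital analytic semigroup. There is a compact connected Lie group $K$ such that $BS$ is weakly equivalent to $BK$. In particular, $S$ is homotopy equivalent to $K$.
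\end{theorem}
\begin{proof}
By Remark \ref{rem-variant} we may replace $S$ by the semigroup $M$ of Notation \ref{not-M}. The space $BM$ is simply connected with $\pi_2BM=\Lambda$. By Proposition \ref{pro-pi1}, the quotient of $\Lambda$ by its torsion subgroup is isomorphic to some $\ZZ^k$. The quotient map is induced by a map
\begin{equation*}
  \beta':BM\rightarrow K(\ZZ^k,2)=B\TT^k\;.
\end{equation*}
Put $J=P\times\TT^k$, and consider $(\beta,\beta'):BM\rightarrow BJ$ with $\beta$ as in Proposition \ref{pro-loop}. By Theorem \ref{the-higher} this map is an isomorphism on $\pi_n$ for $n\geq 3$. Its kernel on $\pi_2$ is the torsion subgroup of $\Lambda_0$, which is trivial by Proposition \ref{pro-pi1}. We may thus regard $\Lambda$ as a subgroup of $\pi_1J$.

Let $J'\rightarrow J$ be the connected covering group corresponding to $\Lambda$. It is a central extension with discrete kernel $(\pi_1J)/\Lambda$, so there is a fibre sequence
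\begin{equation*}
  BJ'\rightarrow BJ\rightarrow K((\pi_1J)/\Lambda,\,2)\;.
\end{equation*}
The composite from $BM$ to the last space is zero on $\pi_2$. It is null-homotopic, since $BM$ is simply connected. Hence $(\beta,\beta')$ lifts to a map $BM\rightarrow BJ'$, and the lift is an isomorphism on all homotopy groups.

Let $K$ be a maximal compact subgroup of the connected Lie group $J'$. Then $BK\simeq BJ'$. The last statement follows from Lemma \ref{lem-wu} c), since $S$ and $K$ are manifolds.
\end{proof}

\begin{corollary}\label{cor-loop}
For a simply connected space $B$, the following are equivalent.
\begin{itemize}
\item[a)] $B$ is weakly equivalent to $BS$ for a weakly unital analytic semigroup $S$.
\item[b)] $B$ is weakly equivalent to $BK$ for a compact connected Lie group $K$.
\end{itemize}
In particular, no exotic connected finite loop space satisfies a).
\end{corollary}
\begin{proof}
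Theorem \ref{the-main} shows that a) implies b). Conversely, a connected Lie group is a weakly unital analytic semigroup.
\end{proof}

For example, among Rector's loop structures on $\Sph^3$ only that of $SU(2)$ is realized by an analytic semigroup. No manifold homotopy equivalent to the Hilton--Roitberg loop space, whatever its dimension, carries a weakly unital associative analytic multiplication.

\begin{corollary}\label{cor-canc}
Let $S$ be a weakly unital cancellative topological semigroup whose underlying space is a topological manifold. Then $BS$ is weakly equivalent to $BK$ for a compact connected Lie group $K$.
\end{corollary}
\begin{proof}
By \cite{BH} and \cite{HW} (see also \cite{Ho}), a cancellative topological semigroup on a connected topological manifold has an analytic structure for which the multiplication is analytic. Theorem \ref{the-main} then applies.
\end{proof}

\begin{remark}\label{rem-cont}
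The weak unit cannot be omitted, since every manifold is a semigroup under $xy=x$.

Nor does Theorem \ref{the-main} extend as it stands to continuous multiplications on finite-dimensional complexes. Give $[0,\infty)\times\TT$ the product $(s,z)(s',z')=(\max(s,s'),zz')$, and identify $(s,z)$ with $(s,\zeta z)$ whenever $\zeta^{2^{\lfloor s\rfloor}}=1$. The quotient is a commutative monoid. Its underlying space is the mapping telescope of the squaring map of the circle, with fundamental group $\ZZ[1/2]$.

This example is not a finite loop space. We leave open whether an exotic finite loop space can be realized by a continuous, or smooth, non-cancellative semigroup of finite dimension.
\end{remark}

\end{document}
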